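\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=26mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Metr}{Metr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divergence}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
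\newtheorem{facts}[theorem]{Facts}

\title{Prescribed scalar curvature in indefinite signature:\\
an h-principle and the esc Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a manifold of dimension $n\geq3$, compact or not, with or without
boundary, and let $1\leq q\leq n-1$. We prove that for every smooth function
$s$ on $M$, the pseudo-Riemannian metrics of index $q$ with scalar curvature
$s$ form a strong deformation retract of the space of all metrics of index
$q$. They are $C^{0,\alpha}$-dense for every $\alpha<1$, and an orthogonal
splitting into a timelike and a spacelike distribution can be prescribed
arbitrarily. In particular, Nardmann's esc Conjecture is true, and it holds
also in dimension $3$ and on noncompact manifolds. On an arbitrary surface, we
determine the scalar curvature functions in each homotopy class of Lorentzian
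metrics.
\end{abstract}

\section*{Preface}

Which functions on a manifold are scalar curvatures? For Riemannian metrics,
the work of J.~L.~Kazdan and F.~W.~Warner \cite{KW} shows how the answer
depends on the manifold. For indefinite metrics, the question was studied
systematically by M.~Nardmann \cite{N}. On a compact connected $n$-manifold,
he realised every function in every homotopy class of metrics of index $q$ if
$3\leq q\leq n-3$, and every somewhere positive function if $q\in\{1,2\}$ and
$n\geq5$. He obtained further cases under topological hypotheses. To our
knowledge, these have remained the best general results in dimensions $\geq3$.
They leave open, for example, whether a closed manifold with a Lorentzian
metric has one of scalar curvature $0$ or $-1$. Nardmann's \emph{esc
Conjecture} \cite[\S1.3, \S6.3]{N} predicts that on compact manifolds of
dimension $\geq4$, every function occurs in every homotopy class of Lorentzian
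metrics.

We prove this conjecture as a special case of an h-principle which holds for
all indefinite signatures on all manifolds of dimension $\geq3$. Its closest
Riemannian relatives are J.~Lohkamp's theorems \cite{L1,L2}, by which scalar
curvature can be decreased by an approximately prescribed amount with a
$C^0$-small change of the metric. F.~Aliouane, L.~Rifford and M.~Theilli\`ere
\cite{ART} reproved this by convex integration. J.~Wan \cite{W} showed that
Riemannian metrics with $\scal\geq\kappa$ are local $C^{0,\alpha}$-limits of
metrics with $\scal=\kappa$, if $M$ is closed or the constant $\kappa$ is
nonpositive.

In dimension $2$, the problem goes back to J.~T.~Burns \cite{Bu}. J.~F.~Li
\cite{Li} solved it on the plane. Nardmann \cite[Chapter 7]{N} solved it on
compact surfaces, but not in a prescribed homotopy class. We treat all
surfaces and all homotopy classes.

\section*{Conventions and notations}

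Manifolds are second countable and may have a boundary. Metrics, functions and
distributions (subbundles of $TM$) are smooth unless we say otherwise.
$\Metr_q(M)$ is the space of metrics with $q$ negative directions, with the
compact-open $C^\infty$-topology, and
\[
\Metr_q^s(M)=\{g\in\Metr_q(M)\mid\scal_g=s\}.
\]
\emph{Component} means path component. Families of smooth objects are called
continuous with respect to compact-open $C^\infty$-topologies. The \emph{fine
$C^{0,\alpha}$-topology} on tensor fields has the sets
$\{k\mid\norm{k}_{C^{0,\alpha}(C_j)}\leq\eta_j\text{ for all }j\}$ as basic
neighbourhoods of $0$. Here $\eta_j>0$, and $(C_j)$ is a locally finite family
of compact chart domains whose interiors cover $M$.

$B_R$ is the closed ball of radius $R$ around $0\in\R^n$. For $k\in\Z$, we
write $\norm{\cdot}_k$ for the norm of the Sobolev space $H^k(\R^n)$, and
$X^k$ for the subspace of elements supported in $B_1$. We put
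$X^\infty=\bigcap_kX^k$, and use the same notation for $\R^n$-valued
functions.

\section{Introduction}

\subsection{Statement of the problem}

Let $M$ be an $n$-manifold, let $1\leq q\leq n-1$, and let
$s\in C^\infty(M,\R)$. We consider two of the problems from \cite[\S1.1]{N}.

\begin{problem}[homotopy class problem]
Does a given component of $\Metr_q(M)$ meet $\Metr^s_q(M)$?
\end{problem}

\begin{problem}[orthogonal problem]\label{orth}
Let $TM=V\oplus H$, where $V$ has rank $q$. Call a metric \emph{adapted to
$(V,H)$} if it is negative definite on $V$, positive definite on $H$, and
makes $V$ orthogonal to $H$. Is there an adapted metric with scalar curvature
$s$?
\end{problem}

The first is the main subject of \cite{N}. The second is the strongest version
listed there: a solution of it solves all the others.

\subsection{The main idea}

We stretch the vectors of a local orthonormal frame by $n$ independent
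functions. At a small scale, the metric is nearly flat, and the required
change of scalar curvature is nearly zero. The linearised equation on a ball
can be solved with compact support, up to finitely many obstructions. For
this we use Bogovski\u{\i}'s operator \cite{Bo}, as Y.~Mao, S.-J.~Oh and
Z.~Tao \cite{MOT} did for the Einstein constraint equations.

The obstructions are removed by the quadratic terms. A suitable oscillation in
a spacelike direction lowers the scalar curvature on average; this is the
mechanism of \cite{ART}. The same oscillation in a timelike direction raises
it. So the difference of two squared amplitudes can cancel any obstruction.
(Quadratic effects of oscillations were used against linear gluing
obstructions by S.~Czimek and I.~Rodnianski \cite{CR}.) We let the frequency
tend slowly to infinity as the required change tends to zero. This makes the
exact solution depend continuously on the data, even at metrics where the
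linearisation is not surjective.

\subsection{Summary of the results}

\begin{theorem}[dimension $\geq3$]\label{main}
Let $M$ be a manifold of dimension $n\geq3$, let $1\leq q\leq n-1$, and let
$s\in C^\infty(M,\R)$.
\begin{enumerate}
\item $\Metr_q^s(M)$ is a strong deformation retract of $\Metr_q(M)$. In
particular, each component of $\Metr_q(M)$ contains exactly one component of
$\Metr^s_q(M)$.
\item For $0<\alpha<1$, every $g\in\Metr_q(M)$ can be approximated in the fine
$C^{0,\alpha}$-topology by elements of $\Metr_q^s(M)$. If $\scal_g=s$ near a
closed set $A$, they can be chosen equal to $g$ on $A$.
\item Problem \ref{orth} has a solution for every splitting $TM=V\oplus H$.
\end{enumerate}
\end{theorem}

\begin{theorem}[real-analytic version]\label{analytic}
Assume in addition that $M$ is compact and that $M$ and $s$ are real-analytic.
Then the real-analytic elements of $\Metr^s_q(M)$ are $C^{0,\alpha}$-dense in
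$\Metr_q(M)$ for $0<\alpha<1$. In particular, every component contains one.
\end{theorem}

A closed connected surface with a Lorentzian metric is a torus or a Klein
bottle. We call a component of $\Metr_1(M)$ \emph{standard} if one of its
elements has a timelike line distribution which is parallel for the usual flat
Riemannian metric. The torus has one standard component. The Klein bottle has
two, because it has exactly two parallel line distributions and only one of
them is orientable.

\begin{theorem}[dimension $2$]\label{two}
Let $M$ be a connected surface, let $\mathscr{C}$ be a component of
$\Metr_1(M)$, and let $s\in C^\infty(M,\R)$.
\begin{enumerate}
\item If $M$ is closed, then $\mathscr{C}$ contains a metric with scalar
curvature $s$ if and only if either $s$ changes sign, or $s\equiv0$ and
$\mathscr{C}$ is standard.
\item If $M$ is not closed, then $\mathscr{C}$ contains a metric with scalar
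curvature $s$.
\end{enumerate}
\end{theorem}

Theorems \ref{main} and \ref{two} together solve the homotopy class problem
for all manifolds and all indefinite signatures.

\begin{remark}[sharpness]
Theorem \ref{main} fails for $n=2$, by Theorem \ref{two}. It fails for
$q\in\{0,n\}$, since lower bounds on Riemannian scalar curvature pass to
$C^0$-limits \cite{G}. As in \cite{W}, part (ii) fails for $\alpha=1$: locally
$\scal_g=\partial(a(g)\partial g)+b(g)(\partial g,\partial g)$, so
$\Metr^s_q(M)$ is $C^1$-closed in $\Metr_q(M)$. We make no claim about geodesic
completeness, about Problem \ref{orth} on surfaces, or about real-analytic
solutions on noncompact manifolds.
\end{remark}

\subsection{Overview of the further sections}

Section \ref{modifications} contains the computations at the flat metric.
Section \ref{local} solves the equation on one ball. Theorems \ref{main} and
\ref{analytic} are proved in Section \ref{global}. Section \ref{surfaces}
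proves Theorem \ref{two} and is independent of Sections
\ref{modifications}--\ref{global}. Appendix \ref{background} collects the
analytic tools.

\section{Modifications of the metric}\label{modifications}

\emph{In Sections \ref{modifications}--\ref{global}, we fix $n\geq3$ and signs
$\eps_1,\dots,\eps_n\in\{\pm1\}$, exactly $q$ of them negative, with
$\eps_1=-1$ and $\eps_2=1$.}

\subsection{Stretching a frame}

\begin{definition}
A \emph{frame} on a subset of $\R^n$ is a smooth map $E$ to $\mathrm{GL}(n)$.
Its columns $e_i$ define a metric $g_E$ by $g_E(e_i,e_j)=\eps_i\delta_{ij}$.
For an $\R^n$-valued function $u$, let $E^u$ be the frame with columns
$\exp(-u_i)\,e_i$, and let
\[
P_E(u)=\scal_{g_{E^u}}-\scal_{g_E}.
\]
We denote by $L_E$ and $Q_E$ the linear and the quadratic term of the Taylor
expansion of $P_E$ at $u=0$.
\end{definition}

Clearly $P_E(0)=0$ and $P_E(u+u')=P_E(u)+P_{E^u}(u')$. The coordinate formula
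for scalar curvature gives
\begin{equation}\label{structure}
P_E(u)=\mathbf{a}(E,u)\cdot\partial^2u+\mathbf{b}(j^2E,u,\partial u)
\end{equation}
with universal smooth functions $\mathbf{a},\mathbf{b}$. Hence $Q_E(u)$ is a
linear combination of products $\partial^\gamma u_i\,\partial^{\gamma'}u_j$
with $\abs{\gamma}+\abs{\gamma'}\leq2$. The coefficients of $L_E$ and $Q_E$
are smooth functions of the $2$-jet $j^2E$.

Put $T_i=T_i(u)=\sum_{j\neq i}u_j$. These functions determine $u$ by
$u_j=\frac1{n-1}\sum_iT_i-T_j$. For the coordinate frame $I$, the standard
formula for the scalar curvature of the diagonal metric
$\sum_i\eps_ie^{2u_i}dx_i^2$ reads
\[
P_I(u)=-\sum_i\eps_ie^{-2u_i}\Big(2\partial_i^2T_i-2\partial_iu_i\,\partial_iT_i
+(\partial_iT_i)^2+\sum_{j\neq i}(\partial_iu_j)^2\Big).
\]
Thus
\begin{align}
L_Iu&=-2\sum_i\eps_i\partial_i^2T_i,\label{LI}\\
Q_I(u)&=\sum_i\eps_i\Big(4u_i\partial_i^2T_i+2\partial_iu_i\,\partial_iT_i
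-(\partial_iT_i)^2-\sum_{j\neq i}(\partial_iu_j)^2\Big).\label{QI}
\end{align}

\subsection{The linear term}

\begin{lemma}[right inverse up to finite rank]\label{inverse}
There exist a finite-dimensional space
$\Lambda\subset C_c^\infty(\operatorname{int}B_1)$, a projection $\Pi$ onto
$\Lambda$ which is bounded on every $H^k(\R^n)$, and an $\R^n$-valued
pseudodifferential operator $S$ of order $-2$ whose kernel has compact support
in $\operatorname{int}(B_2\times B_2)$, such that for all $k\in\Z$
\[
SX^k\subseteq X^{k+2},\qquad L_IS=1-\Pi\quad\text{on }X^k.
\]
\end{lemma}

\begin{proof}
Take $\theta$ and $\mathcal{B}_j$ from Theorem \ref{bogovskii}. Choose
$\zeta\in C_c^\infty(\operatorname{int}B_2)$ equal to $1$ near $B_1$, and
replace $\mathcal{B}_j$ by $\zeta\mathcal{B}_j\zeta$; this changes nothing on
$X^k$. Let $\Lambda$ be spanned by the $\partial^\gamma\theta$ with
$\abs\gamma\leq n$. When ordered by degree, the matrix
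$(\int x^{\gamma'}\partial^\gamma\theta)_{\abs\gamma,\abs{\gamma'}\leq n}$ is
triangular with nonzero diagonal. So we can define $\Pi y$ as the unique
element of $\Lambda$ which has the same moments of order $\leq n$ as $\zeta y$.

For $y\in X^k$, we iterate the identity
$y=\theta\int y+\sum_j\partial_j\mathcal{B}_jy$ and find that
\[
y-\sum_{j_0,\dots,j_n}\partial_{j_0}\cdots\partial_{j_n}
\mathcal{B}_{j_n}\cdots\mathcal{B}_{j_0}y
\]
lies in $\Lambda$. It has the same moments of order $\leq n$ as $y$, so it
equals $\Pi y$. Among any $n+1$ indices $j_0,\dots,j_n$, two coincide.
Therefore $y-\Pi y=\sum_i\partial_i^2S_iy$, where each $S_i$ has order $-2$
and preserves support in $B_1$. Define $S$ by $-2\eps_iT_i(Sy)=S_iy$ and use
\eqref{LI}.
\end{proof}

\subsection{The quadratic term}

\begin{lemma}[oscillations]\label{waves}
For real $N\geq1$ and $\lambda\in\Lambda$, there are $\R^n$-valued functions
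$w^0=w^0_N(\lambda)\in X^\infty$, continuous in $(N,\lambda)$ and affine in
$\lambda$, such that
\[
L_Iw^0=0,\qquad\norm{w^0}_k\leq C_kN^{k-1}\quad(k\in\Z),\qquad
\Pi Q_I(w^0)=\lambda+O(N^{-1}).
\]
The bounds are uniform for $\lambda$ in bounded sets.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\operatorname{int}B_1)$ with $\chi\lambda=\lambda$
for all $\lambda\in\Lambda$. The functions $a_\pm=\chi\pm\lambda/4$ satisfy
$a_+^2-a_-^2=\lambda$. Put
\[
\phi=cN^{-3}\big(a_+\sin Nx_1+a_-\sin Nx_2\big),\qquad
c^2=\frac{2(n-1)}{n-2},
\]
and define $w^0$ by $T_1=\partial_2^2\phi$, $T_2=\partial_1^2\phi$, and
$T_i=0$ for $i\geq3$. Then $L_Iw^0=0$ because $\eps_1=-\eps_2$. The Sobolev
bounds hold because $\norm{ae^{iNx_j}}_k=O(N^k)$ for $a\in C_c^\infty$ and all
$k\in\Z$.

All $\partial_i^2T_i$ are uniformly $O(N^{-1})$. So are $w^0$ and all
$\partial_iT_j$, with the two exceptions
\[
\partial_1T_2=-ca_+\cos Nx_1+O(N^{-1}),\qquad
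\partial_2T_1=-ca_-\cos Nx_2+O(N^{-1}).
\]
Up to $O(N^{-1})$, we therefore have
\[
\sum_{j\neq1}(\partial_1w^0_j)^2
=\frac{(n-2)^2+(n-2)}{(n-1)^2}(\partial_1T_2)^2=2a_+^2\cos^2Nx_1,
\]
and likewise $\sum_{j\neq2}(\partial_2w^0_j)^2=2a_-^2\cos^2Nx_2$. Now
\eqref{QI} gives
\[
Q_I(w^0)=\lambda+a_+^2\cos2Nx_1-a_-^2\cos2Nx_2+O(N^{-1}).
\]
The moments of the two oscillating terms are $O(N^{-1})$.
\end{proof}

This lemma is the only place where we need $n\geq3$ and the indefiniteness of
the metric.

\section{The local equation}\label{local}

\begin{proposition}[exact solution on one ball]\label{ball}
For every $k_0\geq1$, there exist an integer $\ell=\ell(k_0)\geq k_0$ and
constants $\delta_0,C>0$ with the following property. Let $\mathscr{D}$ be the
set of triples
$(\delta,E,f)\in(0,\delta_0]\times C^\infty(B_2,\mathrm{GL}(n))\times X^\infty$
with
\[
\norm{E-I}_{C^\ell}\leq\delta,\qquad\norm{f}_{C^\ell}\leq\delta^2.
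\]
Then there is a continuous map $u\colon\mathscr{D}\to X^\infty$ such that
\[
P_E(u)=f,\qquad\norm{u}_{C^{k_0}}\leq C\delta,\qquad u=0\text{ whenever }f=0.
\]
If $f\neq0$, then for some $m\geq0$ the derivative of
$P_E\colon X^{m+2}\to X^m$ at $u$ is surjective.
\end{proposition}

\begin{proof}
Fix an integer $m>n/2+k_0$, and put $\nu=3(m+1)$ and $\ell=\nu+3$. After
multiplying $\delta$ by a constant, we may assume $\norm f_m\leq\delta^2$. We
use the norm $\norm\cdot_m$ on $\Lambda$ and write $L=L_E$, $Q=Q_E$. Constants
are independent of $(\delta,E,f)$ and of the parameters $N,t$ below, unless we
say otherwise. We decrease $\delta_0$ finitely many times.

\medskip\noindent\emph{First step: the linear operators.}
The operator $D=(L-L_I)S$ has order $0$ and preserves every $X^k$. Its norm on
$H^k(\R^n)$ is at most $C\delta\leq\frac12$ for $\abs k\leq\nu+1$. For these
$k$, the Neumann series $A=(1+D)^{-1}$ has norm at most $2$ and preserves
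$X^k$.

The series converges in fact on every $H^k(\R^n)$. To see this, commute a
derivative $\partial^\gamma$ through $D^j$. One obtains at most
$(j+1)^{\abs\gamma}$ terms. Each is a product of $j$ operators, composed with
a derivative of order $\leq\abs\gamma$. At most $\abs\gamma$ of the $j$
factors differ from $D$, and these are iterated commutators of $D$ with
partial derivatives, hence bounded on $L^2$. For $k\geq0$ we get
\begin{equation}\label{neumann}
\norm{D^j}_{H^k\to H^k}\leq C_{k,E}\,(j+1)^{\abs k}\,2^{-j},
\end{equation}
where $C_{k,E}$ is bounded for $E$ in $C^\infty$-bounded sets. The same
argument for the adjoint of $D$ gives \eqref{neumann} for $k<0$.

Put $G=SA$ and $\Pi_E=\Pi A$. Since $LS=1-\Pi+D$ on $X^k$, we have
\begin{equation}\label{LG}
LG=1-\Pi_E\quad\text{on }X^k.
\end{equation}
Let $R\geq1$ be a uniform bound for the norm of $\Pi_E$ on $X^m$.

\medskip\noindent\emph{Second step: corrected oscillations.}
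For $N\geq1$ and $\norm\lambda_m\leq R$, put
\[
w=w(\lambda)=w^0-GLw^0,\qquad
\beta=\beta(E,N)=\max_{\norm\lambda_m\leq R}\norm{Lw(\lambda)}_m.
\]
By \eqref{LG}, $Lw=\Pi_ELw^0$. Since $Lw^0=(L-L_I)w^0$, Lemma \ref{waves}
gives $\norm{Lw^0}_k\leq C\delta N^{k+1}$ for $\abs k\leq\nu+1$. Hence
\begin{equation}\label{west}
\beta\leq C\delta N^{-\nu},\qquad
\norm{w-w^0}_k\leq C\delta N^{k-1}\quad(0\leq k\leq m+2).
\end{equation}
Using \eqref{neumann} for arbitrary negative $k$, we also get
\begin{equation}\label{rapid}
\beta=O(N^{-j})\quad\text{for every $j$, uniformly for $E$ in
$C^\infty$-bounded sets.}
\end{equation}

Each product in $Q$ contains at most two derivatives in total. So
\eqref{west} and the Cauchy--Schwarz inequality yield
$\norm{Q(w)}_{L^1}\leq C$ and $\norm{Q(w)-Q_I(w^0)}_{L^1}\leq C\delta$.
Moreover, $L^1$ embeds into $H^{-m}$, on which $\Pi_E-\Pi=-\Pi DA$ has norm at
most $C\delta$. Lemma \ref{waves} now gives
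\begin{equation}\label{quadratic}
\norm{\Pi_EQ(w)-\lambda}_m\leq C(\delta+N^{-1}).
\end{equation}
The expressions $w$, $Lw$ and $\Pi_EQ(w)-\lambda$ are polynomials of degree
$\leq2$ on the finite-dimensional space $\Lambda$. Up to a constant factor,
their $\lambda$-derivatives therefore obey the same bounds as they do.

\medskip\noindent\emph{Third step: a contraction.}
Let $0<t\leq N^{-\nu}$. For $z$ in the closed unit ball of $X^m$, put
\[
\lambda=\Pi_Ez,\qquad w=w(\lambda),\qquad
u=u(z)=tw+t^2G\big(z-Q(w)\big).
\]
From \eqref{LG} we obtain $t^{-2}P_E(u(z))=z+\Psi(z)$, where
\[
\Psi(z)=\big(\Pi_EQ(w)-\lambda\big)+t^{-1}Lw
+t^{-2}\big(P_E(u)-Lu-Q(tw)\big).
\]
Let $W=N^{m+1}$, so $W^3=N^\nu$. In $X^{m+2}$, the function $w$ and its
$z$-derivative are $O(W)$, while $G(z-Q(w))$ and its $z$-derivative are
$O(W^2)$. Since $H^m$ is an algebra, $P_E\colon X^{m+2}\to X^m$ is smooth, and
its derivatives of order $\leq3$ are bounded on bounded sets, uniformly in
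$E$. Thus $P_E(u)-Lu-Q(u)$ and $Q(u)-Q(tw)$ are $O(t^3W^3)$ in $X^m$, and so
are their $z$-derivatives. With \eqref{quadratic}, we find a constant
$C_1\geq1$ such that
\begin{equation}\label{Psi}
\norm{\Psi(z)}_m+\norm{d\Psi(z)}\leq
C_1\big(\delta+N^{-1}+\beta/t+tN^\nu\big).
\end{equation}

Assume $f\neq0$, and choose
\[
N=8C_1+\log\frac{\delta^2}{\norm f_m},\qquad
t=8C_1\beta(E,N)+2\norm f_m^{1/2}.
\]
Then $\norm f_m^{1/2}=\delta e^{4C_1-N/2}$. Together with \eqref{west}, this
shows $tN^\nu\leq C_2\delta$ for a constant $C_2$. If
$C_1(1+C_2)\delta_0\leq\frac14$, then $t\leq N^{-\nu}$, and the right side of
\eqref{Psi} is at most $\frac12$. Also $\norm{t^{-2}f}_m\leq\frac14$. So
$z\mapsto t^{-2}f-\Psi(z)$ is a contraction of the closed unit ball.

Its fixed point $z$ depends continuously on $(\delta,E,f)$, and $u=u(z)$
solves $P_E(u)=f$. We have
$\norm u_{C^{k_0}}\leq C\norm u_{m+2}\leq CtW\leq C\delta$. The surjectivity
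statement holds because $1+d\Psi(z)$ is invertible.

\medskip\noindent\emph{Fourth step: smoothness and continuity.}
Write $u=v+Sy$, where
\[
v=tw^0,\qquad y=A\big(t^2(z-Q(w))-tLw^0\big).
\]
Then $\norm v_k\leq C_ktN^{k-1}$ for all $k$, and $\norm y_m\leq CtW$. For
$f=0$, put $u=v=0$ and $y=0$. If triples with $f\neq0$ converge in
$\mathscr{D}$ to a triple with $f=0$, then $N\to\infty$. By \eqref{rapid} and
the choice of $t$, we then have $tN^j\to0$ for every $j$. Hence
$v\colon\mathscr{D}\to X^\infty$ and $y\colon\mathscr{D}\to X^m$ are
continuous on all of $\mathscr{D}$.

Suppose that $y$ is continuous with values in $X^k$, for some $k\geq m$. Then
$u$ is continuous with values in $X^{k+2}$. Put
$\mathbf{c}=\mathbf{a}(E,u)-\mathbf{a}(I,0)$; its $H^m(B_2)$-norm is at most
$C\delta$. Since $L_Iu=y-\Pi y$, formula \eqref{structure} turns the equation
into
\[
y+\mathbf{c}\cdot\partial^2u=f+\Pi y-\mathbf{b}(j^2E,u,\partial u).
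\]
For $\abs\gamma=k-m+1$, differentiation gives
\[
(1+\mathbf{c}\cdot\partial^2S)\,\partial^\gamma y
=\partial^\gamma(f+\Pi y-\mathbf{b})
-[\partial^\gamma,\mathbf{c}]\cdot\partial^2u
-\mathbf{c}\cdot\partial^2\big(\partial^\gamma v+[\partial^\gamma,S]y\big).
\]
The first two terms on the right contain derivatives of $u$ of order at most
$\abs\gamma+1=k+2-m$. The operator $\partial^2[\partial^\gamma,S]$ has order
$k-m$. So the right side is continuous with values in $X^m$.

If $\delta_0$ is small, independently of $k$, then
$1+\mathbf{c}\cdot\partial^2S$ is invertible on both $X^{m-1}$ and $X^m$, and
its inverse depends continuously on the data. Since
$\partial^\gamma y\in X^{m-1}$, it follows that $\partial^\gamma y$ lies in
$X^m$ and is continuous as a map to $X^m$. Thus $y$ is continuous with values
in $X^{k+1}$. By induction, $u\colon\mathscr{D}\to X^\infty$ is continuous.
\end{proof}

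\section{Solutions on manifolds of dimension $\geq3$}\label{global}

\subsection{Solutions in a chart}

We now remove the smallness assumptions. Let $\HH$ be either $\R^n$ or the
half-space $\{x_n\geq0\}$.

\begin{proposition}\label{chart}
Let $\PP$ be a metrisable space, let $0<\alpha<1$ and $K\geq1$, and let
$\eta\colon\PP\to\R_{>0}$ be continuous. Let
$E_p\in C^\infty(\R^n,\R^{n\times n})$ and $f_p\in C^\infty(\R^n,\R)$ depend
continuously on $p\in\PP$. Assume that $\supp f_p\subseteq B_2$, and that on
$B_3\cap\HH$ the matrix $E_p$ is invertible with operator norms
$\abs{E_p},\abs{E_p^{-1}}\leq K$. Then there is a continuous family
$u_p\in C^\infty(\R^n,\R^n)$, supported in $B_3$, such that
\[
P_{E_p}(u_p)=f_p\text{ on }B_3\cap\HH,\qquad
\norm{u_p}_{C^{0,\alpha}}\leq\eta(p),\qquad
u_p=0\text{ whenever }f_p=0.
\]
\end{proposition}

\begin{proof}
We omit the index $p$ and work at a small scale $r>0$. All constants are
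independent of $r$. They involve only finitely many derivatives of $E$ and $f$
on $B_3$, so we can take them to be continuous functions of $p$.

Choose $\varphi\in C_c^\infty((-1,1)^n)$ with
$\sum_{z\in\Z^n}\varphi(x-z)=1$. For $z\in\Z^n\cap\HH$, put
$f_z(x)=\varphi(x/r-z)f(x)$. Then $\sum_zf_z=f$ on $\HH$. For small $r$, we
have $f_z=0$ whenever $\abs{rz}>\frac94$, and we consider only those $z$ with
$\abs{rz}<\frac52$. Put $\kappa=K\sqrt n$ and
\[
\Theta_z(x)=rz+\kappa r\,E(rz)\,x.
\]
Then $\supp f_z\subseteq\Theta_z(B_1)$. The set $\Theta_z(B_2)$ lies within
distance $2\kappa Kr$ of $rz$, and hence in $B_3$ for small $r$. Fix an
integer $J>4\kappa K$ and sort the $z$ into their $J^n$ residue classes
modulo $J$. Within each class, the sets $\Theta_z(B_2)$ are disjoint.

For a frame $F$ on $\Theta_z(B_2)$, put $\hat F=E(rz)^{-1}(F\circ\Theta_z)$.
Then $g_{\hat F}=(\kappa r)^{-2}\Theta_z^*g_F$, and so
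\begin{equation}\label{scaling}
P_{\hat F}(u\circ\Theta_z)=(\kappa r)^2P_F(u)\circ\Theta_z.
\end{equation}
Put $\hat f_z=(\kappa r)^2f_z\circ\Theta_z$. In each $C^k(B_2)$-norm, we have
$\hat E-I=O(r)$ and $\hat f_z=O(r^2)$, uniformly in $z$.

Define integers $k(J^n)=1$ and $k(i-1)=\ell(k(i))$, with $\ell$ from
Proposition \ref{ball}. Starting from $u^{(0)}=0$, we construct $u^{(i)}$ such
that $P_E(u^{(i)})$ is the sum of the $f_z$ in the first $i$ classes, and such
that $x\mapsto u^{(i)}(rx)$ has $C^{k(i)}$-norm $O(r)$.

Given $u^{(i-1)}$, let $F=E^{u^{(i-1)}}$. Then $\hat F-I=O(r)$ in
$C^{k(i-1)}(B_2)$ for all $z$. For small $r$, we can apply Proposition
\ref{ball} with $k_0=k(i)$ to the triples $(C'r,\hat F,\hat f_z)$, where $z$
runs through the $i$th class and $C'$ is a sufficiently large constant. Let
$\hat u_z$ be the solutions. By \eqref{scaling} and the disjointness of the
supports,
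\[
u^{(i)}=u^{(i-1)}+\sum_z\hat u_z\circ\Theta_z^{-1}
\]
has the required properties.

The function $u=u^{(J^n)}$ solves the equation and vanishes if $f=0$. It
satisfies $\abs u\leq Cr$ and $\abs{\partial u}\leq C$, so
$\norm u_{C^{0,\alpha}}\leq Cr^{1-\alpha}$. It depends continuously on $(p,r)$,
because each $\hat u_z$ does and vanishes for $\abs{rz}>\frac94$. It remains
to choose for $r$ a sufficiently small continuous positive function of $p$.
\end{proof}

\begin{remark}\label{onto}
Let $\HH=\R^n$ and $f_p\neq0$. Among the $z$ with $f_z\neq0$, take one whose
class comes last. The metric on $\Theta_z(B_1)$ is not changed after
$\hat u_z$ has been added. By Proposition \ref{ball}, the linearised scalar
curvature of the final metric therefore maps the $H^{m+2}$ tensor fields
supported in $\Theta_z(B_1)$ onto the $H^m$ functions supported there.
\end{remark}

\subsection{The main theorems}

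\begin{theorem}[families of solutions]\label{families}
Let $M$ be a manifold of dimension $n\geq3$, let $1\leq q\leq n-1$, and let
$\PP$ be a separable metrisable space. Let splittings $TM=V_p\oplus H_p$,
metrics $g_p\in\Metr_q(M)$ adapted to them, and functions
$s_p\in C^\infty(M,\R)$ depend continuously on $p\in\PP$. Let $\mathscr{U}$ be
an open cover of $M$, let $0<\alpha<1$, and let $\mathscr{N}$ be a fine
$C^{0,\alpha}$-neighbourhood of $0$. Then there is a continuous family
$h_p\in\Metr_q(M)$ such that for all $p$:
\begin{enumerate}
\item $\scal_{h_p}=s_p$;
\item $h_p$ is adapted to $(V_p,H_p)$;
\item $h_p-g_p\in\mathscr{N}$;
\item $h_p=g_p$ outside the union of those $U\in\mathscr{U}$ on which
$s_p-\scal_{g_p}$ is not identically zero.
\end{enumerate}
\end{theorem}

\begin{proof}
For a metric $g$ adapted to $(V_p,H_p)$, let $\bar g$ be the Riemannian metric
obtained by reversing the sign on $V_p$. Choose a locally finite family of
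compact chart domains $C_j\cong B_4\cap\HH$, each contained in a member of
$\mathscr{U}$, and a partition of unity $(\chi_j)$ such that $\chi_j$ is
supported in the part $B_1\cap\HH$ of $C_j$. Here $\HH$ is the half-space for
boundary charts and $\R^n$ otherwise. We may assume that $\mathscr{N}$ is a
basic neighbourhood defined by the $C_j$.

Fix $j$. Every point of $\PP$ has a neighbourhood on which the $\bar g_p$ are
uniformly comparable with the euclidean metric of $C_j$, and on which $V_p$
and $H_p$ have frames over $C_j$ that depend continuously on $p$. Indeed,
$C_j$ is contractible, so such frames exist for one parameter, and we can
project them to the nearby splittings. Choose a countable locally finite
partition of unity $(\psi_{jk})_k$ on $\PP$ whose supports lie in such
neighbourhoods $\PP_{jk}$.

Enumerate the pairs $(j,k)$ by $i=1,2,\dots$, and put $g^{(0)}_p=g_p$. In step
$i$, we pass to a continuous family $g^{(i)}_p$ of adapted metrics whose
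scalar curvature exceeds that of $g_p^{(i-1)}$ by
\[
f_p=\psi_{jk}(p)\,\chi_j\cdot(s_p-\scal_{g_p}).
\]
For $p\in\PP_{jk}$, orthonormalise the frames of $V_p$ and $H_p$ with respect
to $g^{(i-1)}_p$. After reordering, this gives a frame $E_p$ on $C_j$ with
$g_{E_p}=g_p^{(i-1)}$. Cut off $E_p$ outside $B_3$. In a boundary chart,
extend $E_p$ and $f_p$ to $\R^n$ by Seeley's continuous linear extension
operator \cite{S}, and multiply $f_p$ by a cutoff function which is $1$ on
$B_1$ and supported in $B_2$.

Now apply Proposition \ref{chart}. Let $g^{(i)}_p$ be the metric of the frame
$E_p^{u_p}$ on $B_3\cap\HH$. Elsewhere, and for $p\notin\PP_{jk}$, let it be
$g^{(i-1)}_p$. This family is continuous because $u_p=0$ for
$p\notin\supp\psi_{jk}$. We choose $\eta$ so small that
\[
\sup\abs{u_p}\leq2^{-i},\qquad g^{(i)}_p-g^{(i-1)}_p\in2^{-i}\mathscr{N}.
\]
The first condition keeps all $\bar g_p^{(i)}$ between $e^{-2}\bar g_p$ and
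$e^2\bar g_p$. This provides the constant $K$ needed in each step.

For each compact subset of $M$, and locally in $p$, only finitely many steps
change the metric on that subset. So $h_p=\lim_ig^{(i)}_p$ is a continuous
family of smooth metrics. It satisfies (i)--(iv) by construction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a Riemannian metric on $M$. For $g\in\Metr_q(M)$, let $V_g$ and $H_g$ be
the sums of the negative and of the positive eigenspaces of $g$ with respect
to it. These are smooth distributions which depend continuously on $g$, and
$g$ is adapted to them.

(i) Apply Theorem \ref{families} to $\PP=\Metr_q(M)$ and $s_p=s$. We get a
continuous map $g\mapsto h_g\in\Metr_q^s(M)$, and by property (iv) it fixes
$\Metr^s_q(M)$ pointwise. The metrics adapted to $(V_g,H_g)$ form a convex
set. Hence $(\tau,g)\mapsto(1-\tau)g+\tau h_g$ is a strong deformation
retraction.

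(ii) Let $\PP$ be a point and $\mathscr{U}=\{O,M\setminus A\}$, where $O$ is
an open neighbourhood of $A$ on which $\scal_g=s$.

(iii) Choose Riemannian bundle metrics $g_V$ and $g_H$, and apply Theorem
\ref{families} to $(-g_V)\oplus g_H$.
\end{proof}

\subsection{Real-analytic metrics}

\begin{proof}[Proof of Theorem \ref{analytic}]
We may assume that $M$ is connected. Let $g\in\Metr_q(M)$. If
$\partial M\neq\varnothing$, we enlarge $M$ slightly inside a real-analytic
manifold to which $s$ extends analytically and $g$ extends smoothly. It then
suffices to find solutions which are real-analytic in the interior.

Approximate $g$ by an element of $\Metr^s_q(M)$. Perturb this solution
slightly inside an interior chart so that its scalar curvature changes, and
restore the scalar curvature by Proposition \ref{chart}. The resulting
$h\in\Metr^s_q(M)$ is still $C^{0,\alpha}$-close to $g$. By Remark \ref{onto}
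and integration by parts, every solution of the static equation
\eqref{static} for $h$ vanishes on a nonempty open set. So $h$ is regular in
the sense of \ref{staticfacts}.

Apply Lemma \ref{slice} to $h$. Real-analytic tensor fields are $C^2$-dense
(cf.\ \cite[\S A.1]{N}), so we can take the perturbed data in that lemma to be
real-analytic, with $s'=s$. We obtain real-analytic metrics with scalar
curvature $s$ which are arbitrarily $C^1$-close to $h$.
\end{proof}

\section{The two-dimensional Lorentzian case}\label{surfaces}

\subsection{The closed case}

\begin{proof}[Proof of Theorem \ref{two}(i)]
By the Lorentzian Gauss/Bonnet theorem (cf.\ \cite[\S7.2]{N}), the scalar
curvature of every Lorentzian metric on $M$ has integral zero. So it changes
sign or vanishes identically.

Let $s$ change sign. By a conformal change, we find $g\in\mathscr{C}$ with
$\scal_g\not\equiv0$. Then $\scal_g$ is not constant, so $g$ is regular by
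\ref{staticfacts}. By Lemma \ref{slice}, every smooth function which is
sufficiently $L^4$-close to $\scal_g$ is the scalar curvature of an element of
$\mathscr{C}$. Choose $c>0$ with $\min(cs)\leq\scal_g\leq\max(cs)$. Theorem
\ref{KWapprox} yields a diffeomorphism $\varphi$, isotopic to the identity,
such that $cs\circ\varphi=\scal_h$ for some $h\in\mathscr{C}$. Then
$(\varphi^{-1})^*(ch)\in\mathscr{C}$ has scalar curvature $s$.

It remains to identify the components which contain flat metrics. This is
known (cf.\ \cite{BM}), and we include the argument. Reversing the sign of the
flat Riemannian metric along a parallel line distribution gives a flat
Lorentzian metric. Two Lorentzian metrics with a common timelike line
distribution are homotopic (cf.\ \cite[Appendix C]{N}). So every standard
component contains a flat metric.

Conversely, let $g$ be flat. Closed flat Lorentzian manifolds are complete
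\cite{Ca}, so $(M,g)$ is a quotient of the Minkowski plane by a freely acting
group of isometries. An element of $\mathrm{SO}(1,1)\setminus\{1\}$ has no
eigenvalue $1$, so an affine map with this linear part has a fixed point.
Hence the linear holonomy is trivial or generated by one reflection. In both
cases there is a parallel timelike line distribution $V$. Reversing the sign
of $g$ along $V$ gives a flat Riemannian metric $\bar g$ for which $V$ is
parallel. By Bieberbach's theorem, some affine diffeomorphism $\varphi$ from
the usual flat structure to $(M,\bar g)$ is homotopic to the identity. It is
then isotopic to the identity \cite{E}. The distribution $\varphi^*V$ is
parallel for the usual flat metric and timelike for $\varphi^*g$. So the
component of $g$ is standard.
\end{proof}

\subsection{The open case}

Here we use deformations of Kerr/Schild type, which turn the equation into a
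linear ordinary differential equation.

\begin{lemma}\label{null}
Let $Y$ be a nowhere vanishing lightlike vector field on a Lorentzian surface
$(U,g)$. There are functions $a,b$ on $U$ such that for every function $v$,
the tensor field $g+v\,Y^\flat\otimes Y^\flat$ is a Lorentzian metric with
scalar curvature $\scal_g+YYv+a\,Yv+bv$.
\end{lemma}

\begin{proof}
In local coordinates with $Y$ parallel to $\partial_y$, we have
$g=2h\,dx\,dy+F\,dx^2$ with $h\neq0$. Replacing $y$ by $\int h\,dy$, we may
assume $h=1$. Every metric $2\,dx\,dy+F\,dx^2$ is Lorentzian and has scalar
curvature $\partial_y^2F$. If $Y=\mu\partial_y$, then $Y^\flat=\mu\,dx$. So
$F$ is replaced by $F+\mu^2v$, and the scalar curvature changes by
$\partial_y^2(\mu^2v)$. This expression has the stated form.
\end{proof}

\begin{lemma}[solutions near a curve]\label{strip}
Let $(M,g)$ be a Lorentzian surface without boundary, and let
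$\Gamma\times[-1,1]$ be embedded in $M$, where $\Gamma$ is a circle or a
compact interval. Denote the second coordinate by $\tau$. Let
$\Gamma_0\subseteq\Gamma\setminus\partial\Gamma$ be compact, and let $C>0$.
Then the following holds for all sufficiently small $\eta>0$.

For every smooth $f$ on the strip with $\abs f\leq C$ and
$\supp f\subseteq\Gamma_0\times[-1,1]$, there is a path of Lorentzian metrics
from $g$ to a metric $g'$ with $\scal_{g'}=\scal_g+f$ on
$\Gamma\times[-\eta,\eta]$. The path is constant outside a compact subset of
the interior of the strip. If $f$ vanishes on $\{\tau\leq0\}$, then the path
is constant there as well.
\end{lemma}

\begin{proof}
At each point of $\Gamma\times\{0\}$, at least one lightlike direction is
transverse to this curve. So we can cover $\Gamma_0$ by the interiors of
finitely many short closed arcs $J\subset\Gamma\setminus\partial\Gamma$, such
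that near each $J\times\{0\}$ there is a lightlike vector field $Y$ with
$d\tau(Y)=1$. We arrange that the arcs form two families, each consisting of
disjoint arcs. A partition of unity on $\Gamma$ splits $f$ accordingly as
$f_1+f_2$.

Over each arc $J$ of the first family, solve $YYv+a\,Yv+bv=f_1$ along the
integral curves of $Y$ for $\abs\tau\leq2\eta$, with $v=Yv=0$ at $\tau=0$.
These curves move by $O(\eta)$ in the direction of $\Gamma$. So for small
$\eta$, the support of $v$ lies over the interior of $J$, and
$\abs v\leq C'\eta^2$ with $C'$ independent of $f$ and $\eta$. Multiply $v$ by
a cutoff function of $\tau$ which is $1$ on $[-\eta,\eta]$ and supported in
$(-2\eta,2\eta)$. By Lemma \ref{null}, adding the tensor fields
$v\,Y^\flat\otimes Y^\flat$ to $g$ gives a metric $g_1$ with scalar curvature
$\scal_g+f_1$ on $\{\abs\tau\leq\eta\}$.

Since $g_1-g=O(\eta^2)$ uniformly, $g_1$ has lightlike vector fields $Y$ with
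$d\tau(Y)=1$ near the arcs of the second family, bounded independently of $f$
and $\eta$. Repeat the construction with $g_1$ and $f_2$; this time no bound
on $v$ is needed. In both steps, the straight path consists of Lorentzian
metrics by Lemma \ref{null}. If $f$ vanishes for $\tau\leq0$, then so do all
the solutions $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(ii)]
Let $g\in\mathscr{C}$. If $\partial M\neq\varnothing$, we extend $g$ and $s$
to a connected noncompact surface without boundary which contains $M$. So we
may assume that $M$ is noncompact and has no boundary. Then $M$ has a proper
nonnegative Morse function without local maxima \cite[\S1]{P}, and we may
assume that its critical values are distinct.

Choose an exhaustion $\varnothing=\Omega_0\subset\Omega_1\subset\cdots$ by
regular sublevel sets, with at most one critical point in each
$\Omega_{k+1}\setminus\Omega_k$. By Morse theory, there is a set
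$c\subset\operatorname{int}\Omega_{k+1}$ with the following properties. It is
empty, or a point outside $\Omega_k$, or an arc which meets $\Omega_k$ exactly
in its endpoints. Moreover, $\Omega_k\cup c$ has arbitrarily small compact
neighbourhoods $\Omega$ from which $\Omega_{k+1}$ arises by attaching a collar
to $\partial\Omega$.

Suppose that $\scal_g=s$ near $\Omega_k$. We deform $g$, without changing it
on $\Omega_k$, until this holds near $\Omega_{k+1}$.

If $c$ is an arc, choose a compact subarc $\Gamma$ disjoint from $\Omega_k$
such that $\scal_g=s$ near the closure of $c\setminus\Gamma$. Apply Lemma
\ref{strip} to $f=s-\scal_g$ on a thin strip around $\Gamma$. If $c$ is a
point, use a short arc through it and multiply $f$ by a cutoff function. In
each case, we may now assume that $\scal_g=s$ near $\Omega_k\cup c$, and hence
near a neighbourhood $\Omega$ as above.

Choose a bicollar $\partial\Omega\times[-1,1]$ which meets $\Omega$ in
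$\{\tau\leq0\}$, such that
$\Omega_{k+1}=\Omega\cup\{0\leq\tau\leq\frac12\}$. For small $\eta>0$, let
$\varphi$ be the end of an isotopy of $M$, supported in $\{0<\tau<1\}$, which
moves $\{0\leq\tau\leq\frac34\}$ into $\{0\leq\tau\leq\eta\}$. On the
bicollar, the function $f=s\circ\varphi^{-1}-\scal_g$ vanishes for $\tau\leq0$
and is bounded independently of $\eta$. So for small $\eta$, Lemma \ref{strip}
applies to each circle of $\partial\Omega$. It yields a metric $g'$ with
scalar curvature $s\circ\varphi^{-1}$ on $\Omega\cup\{\tau\leq\eta\}$. Then
$\varphi^*g'$ has scalar curvature $s$ near $\Omega_{k+1}$, and it is joined
to $g$ by a path which is constant on $\Omega$.

On each compact set, the successive deformations are eventually constant.
Their concatenation is therefore a path in $\Metr_1(M)$ from the original
metric to one with scalar curvature $s$.
\end{proof}

\appendix
\section{Analytic background}\label{background}

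\begin{theorem}[Bogovski\u{\i}; Costabel/McIntosh {\cite[\S3]{CM}}]
\label{bogovskii}
Let $\theta\in C_c^\infty(\operatorname{int}B_1)$ with $\int\theta=1$. There
are pseudodifferential operators $\mathcal{B}_1,\dots,\mathcal{B}_n$ on
$\R^n$, with symbols in the local class $S^{-1}_{1,0}$, which map $X^k$
boundedly to $X^{k+1}$ for every $k\in\Z$ and satisfy
$\sum_j\partial_j\mathcal{B}_jy=y-\theta\int y$ for all $y\in X^k$.
\end{theorem}

\begin{theorem}[Kazdan/Warner {\cite[Theorem 2.1]{KW}}, in the form of
{\cite[\S D.2]{N}}]\label{KWapprox}
Let $M$ be a closed connected manifold of dimension $\geq2$, let
$1\leq p<\infty$, and let $f_0,f_1$ be continuous functions with
$\min f_0\leq f_1\leq\max f_0$. Then $f_1$ is an $L^p$-limit of functions
$f_0\circ\varphi$, where the $\varphi$ are diffeomorphisms isotopic to the
identity.
\end{theorem}

\begin{facts}[the static equation; cf.\ \cite{FM,Co}]\label{staticfacts}
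Let $(M,g)$ be a connected semi-Riemannian manifold of dimension $n\geq2$. The
linearisation of scalar curvature at $g$ is
$k\mapsto\divergence\divergence k-\Delta\tr_gk-\langle\Ric_g,k\rangle$. The
kernel of its formal adjoint consists of the solutions of
\begin{equation}\label{static}
\Hess\psi-(\Delta\psi)g-\psi\Ric_g=0.
\end{equation}
We call $g$ \emph{regular} if $\psi=0$ is the only smooth solution in the
interior of $M$.

Eliminating $\Delta\psi$ by the trace gives
$\Hess\psi=\psi\,(\Ric_g-\frac{1}{n-1}\scal_gg)$. Along each geodesic, this is
a linear ordinary differential equation. So the closed set
$\{\psi=0,\ d\psi=0\}$ is also open, and a solution which vanishes on a
nonempty open set vanishes everywhere. The divergence of \eqref{static} gives
$\psi\,d\scal_g=0$. Hence $g$ is regular if $\scal_g$ is not constant.
\end{facts}

The last lemma is a perturbative form of Nardmann's idea \cite[\S1.2]{N} of
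restricting scalar curvature to a family of indefinite metrics on which it is
elliptic.

\begin{lemma}\label{slice}
Let $(M,g)$ be compact, connected and regular, of dimension $n\geq2$. There
are symmetric $2$-tensor fields $k_0,\dots,k_d$ with the following property.
If the smooth data $g',k_0',\dots,k_d'$ are sufficiently $C^2$-close to
$g,k_0,\dots,k_d$, and the smooth function $s'$ is sufficiently $L^{2n}$-close
to $\scal_g$, then some metric
\[
g'+uk_0'+\sum_{i=1}^dc_ik_i',\qquad u\in W^{2,2n}(M),\quad c\in\R^d,
\]
has scalar curvature $s'$. The pair $(u,c)$ tends to $0$ with the
perturbation. In the interior of $M$, the function $u$ is smooth, and it is
real-analytic if the perturbed data and $s'$ are.
\end{lemma}

\begin{proof}
For a Riemannian metric $\bar g$, put
$k_0=\bar g-\frac{1}{n-1}(\tr_g\bar g)\,g$. Then $k_0-(\tr_gk_0)g=\bar g$. So
the linearised scalar curvature, applied to $uk_0$, is an elliptic operator in
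$u$. It is a Fredholm operator from $W^{2,2n}\cap W_0^{1,2n}$ to $L^{2n}$.

Suppose that an element of the dual of $L^{2n}$ annihilates the images of all
smooth tensor fields. It is smooth in the interior by elliptic regularity, and
it solves \eqref{static}. So it is zero. Hence the images of finitely many
smooth tensor fields $k_1,\dots,k_d$ span the cokernel of our Fredholm
operator.

The implicit function theorem now gives the small solution $(u,c)$. For this
fixed $c$, the function $u$ solves a quasilinear elliptic equation and has
H\"older continuous first derivatives. Interior elliptic regularity and
E.~Hopf's analyticity theorem \cite{H} give the last assertion.
\end{proof}

\end{document}
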